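\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Proposition}[thm]{Proposition}
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\p{\mathbb P}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\E{\mathbb E}
\def\H{\operatorname{H}}
\def\O{\operatorname{O}}
\def\rk{\operatorname{rk}}
\def\Pic{\operatorname{Pic}}
\def\Bl{\operatorname{Bl}}

\begin{document}

\title[Rational cubic fourfolds over finite fields]{The density of rational cubic fourfolds containing a plane over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14E08; Secondary 14G15, 14J28, 14J70, 14D05}
\keywords{Rationality of cubic fourfolds, quadric fibrations, finite fields, monodromy}

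\begin{abstract}
We determine the asymptotic proportion of smooth cubic fourfolds over $\F_q$ containing a plane whose quadric fibration has a rational section. As the odd prime power $q$ tends to infinity in a residue class modulo $8$, this proportion has a limit, which differs from $1/4$ by less than $10^{-16}$. All these fourfolds are rational over $\F_q$, although the geometric generic member of the family has no section. The same estimate holds for the density of the primes at which a cubic fourfold containing a plane over a number field acquires a section, provided that the fourfold lies outside a thin set.
\end{abstract}

\maketitle

\section*{Introduction}

A very general complex cubic fourfold is irrational, and so is a very general one among those containing a plane; see \cite{KKPY}. If $X\subset\p^5$ contains a plane $P$, then projection from $P$ makes $X$ birational to a quadric surface fibration over $\p^2$. A rational section of this fibration makes $X$ rational over its ground field. Hassett showed in \cite{Has99} that the complex fourfolds with such a section form a countably infinite union of divisors in the family of cubics containing $P$. They are therefore dense, but they form a set of measure zero.

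Over a finite field $\F_q$ this description does not say how many fourfolds have a section. Each divisor accounts for a proportion $O(1/q)$ of the family, but there are infinitely many divisors. One is led to ask whether the fourfolds with a section are negligible as $q$ grows and, if they are not, what their proportion is. The same question can be asked for the reductions of a fixed fourfold defined over a number field.

The closest earlier result concerns the second question. Frei, Hassett and V\'arilly-Alvarado proved in \cite{FHV} that a Brauer class on a sufficiently general K3 surface over a number field becomes trivial modulo a set of primes of positive density. They deduced that some cubic fourfolds have rational reduction at a positive proportion of the primes. For arbitrary K3 surfaces, vanishing at infinitely many primes is studied in \cite{MT}. As far as we know, the value of the density has not been determined in either setting.

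In this paper we answer both questions. Fix a plane $P\subset\p^5$ over $\Z$. By a \emph{section} of a smooth cubic fourfold $X\supset P$ we mean a rational section of its quadric fibration. For an odd prime power $q$, let $\sigma(q)$ be the proportion of the smooth cubic fourfolds $P\subset X\subset\p^5_{\F_q}$ having a section defined over $\F_q$.

\begin{mainthm}
There are constants $\sigma_1,\sigma_3,\sigma_5,\sigma_7$, with $|\sigma_a-\frac14|<10^{-16}$, such that the following hold.
\begin{enumerate}
\item[{\rm (1)}] As $q\to\infty$ through the prime powers congruent to $a$ modulo $8$, in fixed or varying characteristic, $\sigma(q)$ tends to $\sigma_a$. In particular, for all large odd $q$, more than $24.99\%$ of the smooth cubic fourfolds over $\F_q$ containing $P$ are rational over $\F_q$.

\item[{\rm (2)}] The proportion of those having a section over $\overline\F_q$ has the same limit. On the other hand, for every $D$, the proportion of those having a section given by forms of degree at most $D$ is $O_D(1/q)$.

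\item[{\rm (3)}] Let $F$ be a number field. For every cubic fourfold $X\supset P$ over $F$ outside a thin set, $X$ has no section over $\overline F$, while the set of primes of $F$ at which the reduction of $X$ has a section over the residue field has a natural density. This density differs from $\frac14$ by less than $10^{-16}$.
\end{enumerate}
\end{mainthm}

The proof consists of a monodromy computation and the evaluation of a $2$-adic integral. By Hassett's criterion and the Tate conjecture for K3 surfaces, $X$ has a section if and only if Frobenius fixes a $2$-adic class of odd degree on the quadrics (Proposition \ref{criterion}). The idea of detecting such classes through the Chebotarev theorem is that of \cite{FHV}. Proposition \ref{monodromy} determines the $2$-adic monodromy group in every odd characteristic, by the method of Beauville and Ebeling \cite{Bea,Ebe}. The main step is Proposition \ref{weyl}, which expresses the measure of the set of isometries fixing an odd class as the mean value of $|\det(1-\gamma)|_2$ on the orthogonal group of a unimodular lattice of rank $20$. We estimate this mean value with techniques introduced for random models of Selmer groups in \cite{BKLPR,FLR}.

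The Main Theorem gives the asymptotic proportion of the fourfolds with a section, but only a lower bound for the proportion of the rational ones, since a cubic fourfold containing a plane can be rational without having a section. We do not determine the latter proportion. Nor do we obtain the analogous theorem for the intersections of three quadrics in $\p^7$ studied in \cite{HPT}. There the K3 surface is replaced by a double plane branched along an octic curve, and our argument would require the Tate conjecture for that surface.

Section \ref{prel} introduces the family and its lattice and proves the criterion for the existence of a section. Section \ref{mono} deals with monodromy. In Section \ref{integral} we reduce the problem to an integral, which is estimated in Section \ref{mean}. The Main Theorem is proved in Section \ref{proofs}.

\section{Preliminaries}\label{prel}

All fields have characteristic different from $2$. We write $|\cdot|$ for the $2$-adic absolute value of a $2$-adic number, so that $|2|=1/2$. Haar measures on compact groups have total mass one.

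\subsection{The family and its quadric fibration}

The cubics containing $P$ form a projective space $\p^{45}$ over $\Z[1/2]$. Their strict transforms $\widetilde X$ are the members of the very ample linear system $|3h-E|$ on $W=\Bl_P\p^5\subset\p^5\times\p^2$, where $h$ is the hyperplane class and $E$ is the exceptional divisor. The second projection $\widetilde X\to\p^2$ is a fibration in quadric surfaces whose discriminant is a sextic curve.

Let $B\subset\p^{45}$ be the open subscheme over which $X$ and the discriminant curve are smooth. It has a nonempty fibre in every odd characteristic. Indeed, a general $\widetilde X$ is smooth by Bertini's theorem. A general $X$ is smooth along $P$, because three general conics have no common point. Symmetric matrices of corank at least two have codimension three, so a general $\widetilde X\to\p^2$ has no fibre of corank at least two. The discriminant is then smooth by \cite[Section 1.2]{ABB}. Consequently
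\begin{equation}\label{sizeB}
\#B(\F_q)=q^{45}+O(q^{44}),
\end{equation}
uniformly in $q$, and all proportions in the Main Theorem may be computed in $B(\F_q)$.

For $X\in B(k)$, let $S\to\p^2$ be the discriminant double cover, which is a K3 surface. The relative Hilbert scheme $\mathcal F$ of lines in the fibres of $\widetilde X\to\p^2$ is a smooth conic bundle over $S$, whose fibres are the rulings of the quadrics; see \cite{Voi,ABB}.

\subsection{The lattice}

The groups $\H^4(X_{\bar k},\Z_2(2))$ form a lisse sheaf on $B$, so their structure can be read off over $\mathbb C$. Let $Q=h^2-P$ be the class of a quadric of the fibration. We have
\[
(h^2)^2=P^2=3\qquad\text{and}\qquad h^2\cdot P=1.
\]
The primitive cohomology of a complex cubic fourfold is an even lattice of rank $22$ and discriminant $3$; see \cite{Has00}. Hence
\[
\H^4(X_{\bar k},\Z_2(2))=\Z_2h^2\perp M,
\]
where $M$ is even and unimodular of rank $22$. We give $M$ the quadratic form $\nu(x)=x^2/2$, and we set
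\[
e=3P-h^2=2h^2-3Q\in M,\qquad e^2=24.
\]
The vector $e$ is primitive. In fact, some smooth cubics containing $P$ also contain a plane $P'$ disjoint from $P$, and $P'\cdot e=-1$.

The monodromy representation of $B$ is a homomorphism
\[
\rho:\pi_1(B)\longrightarrow G=\{g\in\O(M):g(e)=e\}.
\]
The group $G$ is a compact open subgroup of the orthogonal group of the $21$-dimensional space $e^\perp\otimes\Q_2$. The object of our study is
\[
\mathcal S=\{g\in G: g(T)=T\text{ for some }T\in M\text{ with }T\cdot e=1\}.
\]
This set is stable under conjugation and inversion, and it is closed because $M$ is compact.

\subsection{Sections and invariant classes}

The following is a version over finite fields of the criterion of \cite{Has99}.

\begin{Proposition}\label{criterion}
Let $X\in B(k)$.
\begin{enumerate}
\item[{\rm (i)}] If $X$ has a section over $k$, then $X$ is rational over $k$, and $M$ contains a Galois-invariant class $T$ with $T\cdot e=1$.
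\item[{\rm (ii)}] If $k$ is finite, then $X$ has a section over $k$ if and only if its Frobenius element belongs to $\mathcal S$.
\end{enumerate}
\end{Proposition}

\begin{proof}
A section is a rational point of the generic fibre, which is a smooth quadric surface over $k(\p^2)$. Hence $X$ is rational. The class of the closure of the section in $\widetilde X$ is the sum of the pullback of an invariant class $T'$ on $X$ and of a multiple of $h\cdot E$. Since $h\cdot E$ has degree two on a fibre, $T'\cdot Q$ is odd, and so is $T'\cdot e$. Projecting $T'$ to $M$ and dividing by a unit, we obtain (i).

Now let $k$ be finite and let $T\in M$ be invariant with $T\cdot e=1$. Then $T\cdot Q=-1/3$ is a unit. The universal line over $\mathcal F$ is a correspondence sending $T$ to an invariant class
\[
\tau\in\H^2(\mathcal F_{\bar k},\Z_2(1)).
\]
The lines of a ruling sweep out a quadric once. By the projection formula, $\tau$ therefore has degree $T\cdot Q$ on the fibres of $\mathcal F\to S$.

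The space $\H^2(\mathcal F_{\bar k},\Q_2(1))$ is spanned by $\H^2(S_{\bar k},\Q_2(1))$ and the relative canonical class. The Tate conjecture holds for K3 surfaces over finite fields of odd characteristic \cite{MP}. Thus $\tau$ belongs to $\Pic(\mathcal F_{\bar k})\otimes\Q_2$. The group $\Pic(\mathcal F_{\bar k})$ is finitely generated, and by the Kummer sequence the cokernel of
\[
\Pic(\mathcal F_{\bar k})\otimes\Z_2\hookrightarrow\H^2(\mathcal F_{\bar k},\Z_2(1))
\]
is torsion-free. Hence $\tau$ is an invariant element of $\Pic(\mathcal F_{\bar k})\otimes\Z_2$. As the Brauer group of $k$ vanishes, $\tau\in\Pic(\mathcal F)\otimes\Z_2$.

It follows that the generic fibre of $\mathcal F\to S$ is a conic with a divisor of odd degree, so it has a rational point. In other words, let $\phi$ be a quadratic form of rank four defining the generic quadric over $K=k(\p^2)$, and let $d$ be its determinant; then $\phi$ is isotropic over $k(S)=K(\sqrt d)$. Suppose that $\phi$ is anisotropic over $K$. By \cite[Theorem VII.3.1]{Lam}, we have $\phi\simeq a\langle1,-d\rangle\perp\phi'$ for some $a\in K^\times$. The binary form $\phi'$ has determinant $-1$ and is therefore isotropic, a contradiction. Hence $X$ has a section over $k$.
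\end{proof}

\section{The monodromy group in odd characteristic}\label{mono}

Let $\theta$ denote the spinor norm, normalized so that the reflection in a vector $x$ has spinor norm $\nu(x)$. On the orthogonal group of an even unimodular $\Z_2$-lattice, $\theta$ takes values in
\[
\mathsf U=\Z_2^\times/(\Z_2^\times)^2\simeq(\Z/2)^2;
\]
see \cite{Kne}. For $c\in\mathsf U$, we set $G^c=\{g\in G:\theta(g)=c\}$.

We use the following consequence of the main theorem of \cite{Ebe}; see also \cite{Bea}. The singularity $U_{12}$ is the one defined by $z_1^3+z_2^3+z_3^4+z_4^2+z_5^2$.

\begin{thm}[Ebeling]\label{ebeling}
Let $L$ be a nondegenerate even lattice, let $\Delta\subset L$ be a set of vectors of square $2$ generating $L$, and let $\Gamma$ be the group generated by the reflections in these vectors. Assume that $\Delta$ is a single $\Gamma$-orbit and contains vectors having the intersection matrix of a distinguished basis of vanishing cycles of $U_{12}$. Then $\Gamma$ contains every isometry of $L$ that has determinant one, has trivial real spinor norm, and acts trivially on $L^\vee/L$.
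\end{thm}

\begin{Proposition}\label{monodromy}
The monodromy group of every geometric fibre of $B\to\operatorname{Spec}\Z[1/2]$ is $G^1$. Moreover, there are elements $c_a\in\mathsf U$, for $a\in(\Z/8)^\times$, such that the Frobenius element of every $X\in B(\F_q)$ lies in $G^{c_a}$ whenever $q\equiv a\pmod 8$.
\end{Proposition}

\begin{proof}
We first work over $\mathbb C$. The vanishing lattice of $\widetilde X\subset W$ is the orthogonal complement of $h^2$, $h\cdot E$ and $E^2$. It is thus identified with
\[
L=\langle h^2,P\rangle^\perp\subset\H^4(X,\Z),
\]
which has signature $(19,2)$. By Lefschetz theory, the vanishing cycles have square $2$, generate $L$ and form a single orbit, and the corresponding reflections generate the monodromy group $\Gamma$. In particular $\Gamma\subset G^1$.

Consider the affine cubic
\[
z_1^3+z_2^3+2z_3^2z_4+z_4^2+z_5^2
=z_1^3+z_2^3-z_3^4+(z_4+z_3^2)^2+z_5^2.
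\]
It has a singularity $U_{12}$ at the origin. Its closure contains the plane at infinity $z_1+z_2=z_3=0$, which we may take to be $P$. The cubics containing $P$ include all affine linear functions in this chart, so a Morsification of the singularity is realized in our linear system. Its vanishing cycles are vanishing cycles in $L$, and Theorem \ref{ebeling} applies.

Let $g\in G^1$ have determinant one. Then $g$ lifts to $\operatorname{Spin}(L\otimes\Q_2)$. Since $L$ is indefinite, strong approximation \cite{Kne} shows that $g$ is a limit of images of elements of $\operatorname{Spin}(L\otimes\Q)$ that preserve $\H^4(X,\Z)$ when extended by the identity on $\langle h^2,P\rangle$. Such isometries act trivially on $L^\vee/L$, because $\H^4(X,\Z)$ is unimodular, and hence belong to $\Gamma$. As $\Gamma$ also contains a reflection, its closure is $G^1$.

It follows that $\theta\circ\rho$ is trivial on the geometric generic fibre of $B\to\operatorname{Spec}\Z[1/2]$. The \'etale cover of $B$ that it defines is therefore obtained by adjoining square roots of rational numbers. Since $B$ is smooth and surjective over $\Z[1/2]$, the resulting number field is unramified outside $2$, so it lies in $\Q(\zeta_8)$. This proves the second assertion. It also shows that the geometric monodromy group in odd characteristic $p$ is contained in $G^1$.

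For the opposite inclusion, note that some member of $|3h-E|$ over $\overline\F_p$ has a nondegenerate double point, since the system contains all quadratic polynomials in the affine chart above. As $p\neq2$, the system contains a Lefschetz pencil \cite[Expos\'e XVII]{SGA7}. Lift the pencil to the ring of Witt vectors of $\overline\F_p$. Its critical points are nondegenerate, so they lift uniquely, and their critical values give disjoint sections of $\p^1$. The lifted pencil is thus a Lefschetz pencil in characteristic zero, and its monodromy group is the closure of $\Gamma$. The cohomology sheaf is tamely ramified along the sections by Abhyankar's lemma. By the specialization theorem for tame fundamental groups \cite[Expos\'e XIII]{SGA1}, the pencil in characteristic $p$ has the same monodromy group. This concludes the proof.
\end{proof}

\section{Isometries fixing a class of odd degree}\label{integral}

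We first choose a canonical representative for an invariant class of odd degree. Set
\[
\Xi=\{T\in M:T\cdot e=1,\ \nu(T)=0\}.
\]

\begin{Lemma}\label{xi}
Let $T_0\in M$ satisfy $T_0\cdot e=1$. Then $\langle e,T_0\rangle$ is unimodular and contains exactly one element of $\Xi$. The set $\Xi$ is nonempty, and $G$ acts transitively on it.
\end{Lemma}

\begin{proof}
The determinant of $\langle e,T_0\rangle$ is the unit $48\nu(T_0)-1$. The vectors of this lattice having product one with $e$ are $T=T_0+t(e-24T_0)$, with $t\in\Z_2$. We have
\[
\nu(T)=\nu(T_0)+\bigl(1-48\nu(T_0)\bigr)(t-12t^2).
\]
The map $t\mapsto t-12t^2$ is a bijection of $\Z_2$, so $\nu(T)$ vanishes for exactly one value of $t$. A vector $T_0$ as in the statement exists because $e$ is primitive and $M$ is unimodular. Finally, for $T,T'\in\Xi$, the isometry $\langle e,T\rangle\to\langle e,T'\rangle$ fixing $e$ and sending $T$ to $T'$ extends to $M$, by Witt's theorem for nonsingular quadratic forms over a local ring \cite{Kne}.
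\end{proof}

Fix $T\in\Xi$, and let $N=\langle e,T\rangle^\perp$. This is an even unimodular lattice of rank $20$, and the stabilizer of $T$ in $G$ is $\O(N)$. By Lemma \ref{xi}, the set $\mathcal S$ is the union of the conjugates of $\O(N)$.

The lattice $N$ has a hyperbolic plane as an orthogonal summand. For $u\in\Z_2^\times$, the isometry $\operatorname{diag}(u,u^{-1})$ of this plane has spinor norm $u$ and is congruent to the identity modulo $2$. Therefore
\begin{equation}\label{onto}
\theta:\ker\bigl(\O(N)\to\O(N/2N)\bigr)\longrightarrow\mathsf U\quad\text{is surjective.}
\end{equation}
In particular, $G^c\subset G$ and $\O(N)^c=\O(N)\cap G^c\subset\O(N)$ both have Haar measure $1/4$. Denoting by $\mu$ the Haar measure of $G$, we define
\[
\kappa(c)=\frac{\mu(\mathcal S\cap G^c)}{\mu(G^c)}.
\]

For $m\geq1$, let
\[
Z_m=\{g\in G:\rk\ker(g^m-1)\geq3\}.
\]
A general element of either component of the orthogonal group in dimension $21$ has an $m$-th power whose fixed space has dimension at most one. Hence $Z_m$ is cut out by a Zariski closed subset containing neither component, and $\mu(Z_m)=0$.

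\begin{Proposition}\label{weyl}
The boundary of $\mathcal S$ has measure zero, and
\[
\kappa(c)=4\int_{\O(N)^c}|\det(1-\gamma)|\,d\gamma,
\]
where the determinant is taken on $N$ and $d\gamma$ is the Haar measure of $\O(N)$.
\end{Proposition}

\begin{proof}
The argument follows the proof of Weyl's integration formula. Let $R\subset\O(N)$ be the open set where $\det(1-\gamma)\neq0$, on which $\O(N)$ acts by conjugation. Consider the analytic map
\[
\Phi:G\times^{\O(N)}R\longrightarrow G,\qquad [g,\gamma]\longmapsto g\gamma g^{-1}.
\]
Its image is $\mathcal S\setminus Z_1$. The lattice fixed by $g\gamma g^{-1}$ is $\langle e,g(T)\rangle$, and it determines $g(T)$ by Lemma \ref{xi}. Hence $\Phi$ is injective.

Give the source the measure obtained from the invariant probability measure on $G/\O(N)$ and from $d\gamma$. Note that $\mu$ is obtained from the same two measures through the fibration $G\to G/\O(N)$. Write the Lie algebra of $G$ over $\Q_2$ as $\mathfrak{so}(N)\oplus\mathfrak m$, with $\mathfrak m$ stable under $\O(N)$. Then $\mathfrak m$ is the tangent space to $\Xi$ at $T$, which is $N\otimes\Q_2$ as a representation of $\O(N)$. After left translation, the differential of $\Phi$ at $[1,\gamma]$ is
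\[
(\xi,\eta)\longmapsto\bigl(\operatorname{Ad}(\gamma^{-1})-1\bigr)\xi+\eta,
\qquad \xi\in\mathfrak m,\quad\eta\in\mathfrak{so}(N).
\]
By equivariance, the Jacobian of $\Phi$ at $[g,\gamma]$ has absolute value $|\det(1-\gamma)|\neq0$.

Thus $\mathcal S\setminus Z_1$ is open. Since $\mathcal S$ is closed, its boundary lies in $Z_1$. Moreover $\theta(g\gamma g^{-1})=\theta(\gamma)$, and the change of variables formula gives the stated value of $\kappa(c)$.
\end{proof}

\section{The mean value of $|\det(1-\gamma)|$}\label{mean}

Let $\overline N=N/2N$, a nonsingular quadratic space of dimension $20$ over $\F_2$. Its Witt index is at least $9$. The orthogonal group scheme of $(N,\nu)$ is smooth, so the reduction $\O(N)\to\O(\overline N)$ is surjective. For $\bar\gamma\in\O(\overline N)$, we denote by $\O(N)_{\bar\gamma}$ the set of its lifts, and we put
\[
d(\bar\gamma)=\dim\ker(\bar\gamma-1).
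\]
The parity of $d$ is the Dickson invariant. Hence the elements with $d$ even form a subgroup $\Omega\subset\O(\overline N)$ of index two.

\subsection{Reduction modulo two}

The first step uses the description of pairs of maximal isotropic subspaces by alternating matrices, as in \cite{BKLPR}.

\begin{Lemma}\label{disc}
Let $d=d(\bar\gamma)$. On $\O(N)_{\bar\gamma}$, the function $|\det(1-\gamma)|$ vanishes identically if $d$ is odd. If $d$ is even, it is at most $2^{-d}$ and has mean value $1/(2^{d+1}-1)$.
\end{Lemma}

\begin{proof}
Give $V=N\oplus N$ the quadratic form $\nu(x)-\nu(y)$. The diagonal $\Lambda$ and the graph $\Lambda_\gamma$ of $\gamma$ are maximal isotropic direct summands, and
\[
V/(\Lambda+\Lambda_\gamma)\simeq\operatorname{coker}(1-\gamma).
\]
Every maximal isotropic summand reducing to the graph of $\bar\gamma$ is the graph of a unique lift of $\bar\gamma$. This also holds modulo each power of $2$, so the uniform measures on the two sets agree.

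Choose a hyperbolic basis $u_1,\ldots,u_{20},u'_1,\ldots,u'_{20}$ of $V$ such that the $u_i$ span $\Lambda$ and the graph of $\bar\gamma$ is spanned by the reductions of
\[
u_1,\ldots,u_d,u'_{d+1},\ldots,u'_{20}.
\]
Such a basis exists over $\F_2$. It lifts because the isotropic complements of $\Lambda$ form a principal homogeneous space under the alternating matrices. In this basis, the summands $\Lambda_\gamma$ are the graphs of the alternating $20\times20$ matrices with entries in $2\Z_2$, and $V/(\Lambda+\Lambda_\gamma)$ is the cokernel of the upper left $d\times d$ block.

It follows that $|\det(1-\gamma)|$ is distributed as $2^{-d}|\det A|$, where $A$ is a uniformly random alternating $d\times d$ matrix over $\Z_2$. This vanishes for odd $d$. For even $d>0$, write the first row of $A$ as $2^t$ times a primitive vector. A change of basis gives $|\det A|=4^{-t}|\det A'|$, where $A'$ is uniformly random of size $d-2$ and independent of $t$. The first row has $d-1$ free entries, so the mean value of $4^{-t}$ is $(1-2^{1-d})/(1-2^{-1-d})$. By induction, the mean value of $2^{-d}|\det A|$ is
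\[
2^{-d}\,\frac{1-2^{-1}}{1-2^{-1-d}}=\frac1{2^{d+1}-1}.\qedhere
\]
\end{proof}

\subsection{The number of fixed vectors}

Let $\E$ denote the average over $\Omega$, and let $x=2^{d(\bar\gamma)}$. Thus $x$ is always a power of $4$. Set
\[
\pi_j(x)=\prod_{i=0}^{j-1}(x-4^i),
\]
which is a nonnegative function on $\Omega$. The moments of $x$ are known, see \cite{FS,FLR}; we include the short argument in the range that we need.

\begin{Lemma}\label{moments}
We have $\E[\pi_j(x)]=2^j$ for $0\leq j\leq8$.
\end{Lemma}

\begin{proof}
Let $j\leq8$. By Burnside's lemma, $\E[x^j]$ is the number of $\Omega$-orbits of linear maps $\F_2^j\to\overline N$. The orthogonal complement of the image of such a map has dimension at least $12$, so it contains a vector on which $\nu$ does not vanish. The reflection in this vector fixes the map and is not in $\Omega$. Hence the $\Omega$-orbits are the $\O(\overline N)$-orbits.

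By Witt's theorem, an orbit is determined by the kernel of the map and by the induced quadratic form on the quotient. Every form occurs, since the Witt index is at least $9$. The Gaussian binomial theorem gives
\[
\E[x^j]=\sum_{i=0}^j\binom{j}{i}_{\!2}\,2^{i(i+1)/2}=\prod_{i=1}^j(1+2^i).
\]
Equivalently, $\E[(x-1)f(x)]=2\,\E[f(2x)]$ for every polynomial $f$ of degree at most $7$.

Put $\omega_j(x)=\prod_{i=1}^j(x-2^{2i-1})$. For $1\leq j\leq 8$, the last identity yields
\[
\E[\pi_j]=2^j\,\E[\omega_{j-1}]
\qquad\text{and}\qquad
\E[\omega_j]=2^j\,\E[\pi_{j-1}]+(1-2^{2j-1})\,\E[\omega_{j-1}].
\]
By induction, $\E[\pi_j]=2^j$ and $\E[\omega_j]=1$.
\end{proof}

\begin{Proposition}\label{average}
The integral $\kappa=\int_{\O(N)}|\det(1-\gamma)|\,d\gamma$ differs from $1/4$ by at most $2^{-58}$.
\end{Proposition}

\begin{proof}
Let $I_j=\E[\pi_j(x)/(2x-1)]\geq0$. By Lemma \ref{disc}, we have $\kappa=I_0/2$. The identity
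\[
(2^{2j+1}-1)\,\pi_j(x)+2\pi_{j+1}(x)=(2x-1)\,\pi_j(x)
\]
and Lemma \ref{moments} give $(2^{2j+1}-1)I_j+2I_{j+1}=2^j$ for $j\leq8$. In terms of $\varepsilon_j=2^{j+1}I_j-1$, this reads
\[
\varepsilon_{j+1}=-(2^{2j+1}-1)\,\varepsilon_j.
\]
Both $\varepsilon_8$ and $\varepsilon_9$ are at least $-1$, so $-1\leq\varepsilon_8\leq1$. Since
\[
\prod_{j=0}^7(2^{2j+1}-1)\geq\prod_{j=0}^74^j=2^{56},
\]
we obtain $-2^{-56}\leq\varepsilon_0\leq2^{-56}$. The result follows from $\kappa=(1+\varepsilon_0)/4$.
\end{proof}

\subsection{The dependence on the spinor norm}

The number $\kappa$ is the average of the four numbers $\kappa(c)$. Over a given finite field only one value of $c$ occurs, so we must estimate each of them.

\begin{Proposition}\label{cosets}
For every $c\in\mathsf U$, the number $\kappa(c)$ differs from $1/4$ by less than $2^{-54}$, and hence by less than $10^{-16}$.
\end{Proposition}

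\begin{proof}
We compare the contributions of each set $\O(N)_{\bar\gamma}$ to $\kappa(c)$ and to $\kappa$. By Lemma \ref{disc}, only the elements $\bar\gamma\in\Omega$ contribute.

Suppose first that $d(\bar\gamma)\leq8$. Then $\bar\gamma^2\neq1$, because $(\bar\gamma-1)^2=0$ would imply $d(\bar\gamma)\geq10$. We can thus choose $a,b\in N$ such that $(\gamma-\gamma^{-1})(a)\cdot b$ is odd for all $\gamma\in\O(N)_{\bar\gamma}$. Define $A(y)=(y\cdot a)b-(y\cdot b)a$, so that $A(y)\cdot y=0$. For $s\in\Z_2$ and $\gamma\in\O(N)_{\bar\gamma}$ with $\det(1-\gamma)\neq0$, define $\gamma_s$ by
\[
1-\gamma_s=(1-\gamma)\bigl(1+2sA(1-\gamma)\bigr)^{-1},
\]
or equivalently by $(1-\gamma_s)^{-1}=(1-\gamma)^{-1}+2sA$.

An endomorphism $\gamma$ with $\det(1-\gamma)\neq0$ is an isometry if and only if $(1-\gamma)^{-1}(y)\cdot y=\nu(y)$ for all $y$. Hence $\gamma_s\in\O(N)_{\bar\gamma}$. We obtain an action of $\Z_2$, which preserves the measure because it preserves congruences modulo every power of $2$. It also preserves $|\det(1-\gamma)|$.

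By the formula of Zassenhaus \cite{Zas}, applied to $-\gamma$, we have $\theta(\gamma)=\theta(-1)\det(1-\gamma)$ modulo squares. As $A$ has rank at most two, it follows that
\[
\theta(\gamma_s)/\theta(\gamma)=\det\bigl(1+2sA(1-\gamma)\bigr)=1+2(\lambda s+2\lambda's^2)
\quad\text{in }\mathsf U,
\]
where $\lambda'\in\Z_2$ and
\[
\lambda=\operatorname{tr}\bigl(A(1-\gamma)\bigr)=(\gamma-\gamma^{-1})(a)\cdot b
\]
is odd. The map $s\mapsto\lambda s+2\lambda's^2$ is a measure-preserving bijection of $\Z_2$. Therefore $\theta(\gamma_s)$ is uniformly distributed in $\mathsf U$. Averaging over $s$ shows that $\O(N)_{\bar\gamma}$ contributes equally to $\kappa(c)$ and to $\kappa$.

It remains to consider the elements of $\Omega$ with $d(\bar\gamma)\geq10$. For these we have $\pi_5(x)\geq\pi_5(4^5)>2^{49}$. By Lemma \ref{moments}, their proportion in $\Omega$ is at most $2^{-44}$, and their proportion in $\O(\overline N)$ is at most $2^{-45}$. On the lifts of each of them, the spinor norm is uniformly distributed by \eqref{onto}, and $|\det(1-\gamma)|\leq2^{-10}$. Their total contributions to $\kappa(c)$ and to $\kappa$ therefore both lie between $0$ and $2^{-55}$. Since $2^{-55}+2^{-58}<2^{-54}$, we conclude by Proposition \ref{average}.
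\end{proof}

\section{Proof of the Main Theorem}\label{proofs}

With the notation of Proposition \ref{monodromy}, set $\sigma_a=\kappa(c_a)$. The required estimate for these constants is Proposition \ref{cosets}.

\subsection{Sections over finite fields}

Consider a finite quotient of $G$ through which $\theta$ factors. By Proposition \ref{monodromy}, all geometric fibres of $B\to\operatorname{Spec}\Z[1/2]$ have the same monodromy group in this quotient, namely the image of $G^1$. The Chebotarev theorem \cite[Theorem 9.7.13]{KS} then gives the following statement. For $q\equiv a\pmod8$, the proportion of the points of $B(\F_q)$ whose Frobenius element lies in a given conjugation-invariant subset equals the proportion of that subset in the image of $G^{c_a}$, up to an error $O(q^{-1/2})$ independent of the characteristic.

Let $Y\subset G$ be a conjugation-invariant set whose boundary has measure zero. It can be approximated in measure, from inside and from outside, by invariant unions of congruence classes. Hence the proportion of the points of $B(\F_q)$ with Frobenius element in $Y$ tends to $\mu(Y\cap G^{c_a})/\mu(G^{c_a})$. By Proposition \ref{weyl}, this applies to $Y=\mathcal S$. Together with Proposition \ref{criterion} and \eqref{sizeB}, it proves (1).

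\subsection{Geometric sections and their degrees}

Let $m$ be a common multiple of the orders of the finitely many roots of unity of degree at most $22$ over $\Q_2$. A vector of $M$ fixed by some positive power of $g\in G$ is then fixed by $g^m$.

Suppose that $X\in B(\F_q)$ has a section over $\overline\F_q$, and let $g$ be its Frobenius element. By Proposition \ref{criterion} and Lemma \ref{xi}, the power $g^m$ fixes some $T\in\Xi$. If $g\notin Z_m$, then $\ker(g^m-1)=\langle e,T\rangle$. This lattice is stable under $g$ and contains only one element of $\Xi$. Hence $g(T)=T$, and $X$ has a section over $\F_q$. The set $Z_m$ is closed, invariant and of measure zero, so the proportion of the fourfolds with $g\in Z_m$ tends to zero. This proves the first assertion of (2).

The points of $B$ having a geometric section given by forms of degree at most $D$ form a constructible set $B_D$. An open subgroup of $G^1$ fixes only the multiples of $e$, and $e^2$ is even. By Propositions \ref{criterion} and \ref{monodromy}, the set $B_D$ therefore contains the generic point of no fibre of $B\to\operatorname{Spec}\Z[1/2]$. Its fibres have dimension at most $44$, so it has $O_D(q^{44})$ points over $\F_q$. By \eqref{sizeB}, this completes the proof of (2).

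\subsection{Reductions of a fourfold over a number field}

The image $G_F$ of $\pi_1(B_F)$ is a subgroup of $G$ containing $G^1$, and hence a union of cosets $G^c$. It is a compact $2$-adic Lie group. By Serre's extension of Hilbert's irreducibility theorem to such groups \cite[Section 10.6]{Ser}, the image of $\operatorname{Gal}(\overline F/F)$ is equal to $G_F$ for all $X\in B(F)$ outside a thin set.

For such a fourfold, no open subgroup of the Galois group fixes an element of $\Xi$. Thus $X$ has no section over $\overline F$. The reduction of $X$ belongs to $B$ at all but finitely many primes, and by the Chebotarev density theorem the corresponding Frobenius classes are equidistributed in $G_F$. By Propositions \ref{criterion} and \ref{weyl}, the primes at which the reduction has a section have natural density
\[
\frac{\mu(\mathcal S\cap G_F)}{\mu(G_F)}.
\]
This is an average of some of the numbers $\kappa(c)$, so (3) follows from Proposition \ref{cosets}. \qed

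\end{document}
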